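# S-Confinement On Moose Lattices of Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lillard's moose lattice is a two-dimensional array of $\mathcal N=1$ supersymmetric $SU(3N)$ and $SU(N)$ gauge groups that confines in two stages. It has Landau poles, it breaks chiral symmetry, and it leaves light fields in every unit cell. We show that all three features can be removed, on lattices of any dimension. We define moose networks of arbitrary shape and unequal ranks. If each large gauge group is given one color fewer, the network s-confines, with a superpotential that we find in closed form. For lattices built from $SU(2N-1)$ and $SU(N)$, all couplings can be asymptotically free, the bulk is massive, and there are just $(N+1)^2$ massless composites for each line crossing the lattice. For the original ranks we write the quantum constraints as products of $2\times2$ matrices of baryons, which corrects the published constraints. We also obtain hyperelliptic curves for periodic networks.

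## 1 Introduction

Few strongly coupled gauge theories can be followed all the way to the infrared, and most of those have a single gauge group or a chain of them. The moose lattice of Ref. [1] is an exception. Its $SU(3N)$ groups confine first, and a trilinear superpotential then gives masses to most of the mesons. What remains is a set of straight lines of $SU(N)$ groups, which confine in turn.

This simplicity has a cost. The $SU(N)$ groups have $5N$ flavors, so the theory needs an ultraviolet completion. Each $SU(3N)$ has a quantum deformed moduli space, so chiral symmetry is broken. The number of light composites grows with the area of the lattice. Ref. [1] also leaves two problems open: the extension to other lattices and higher dimensions, and the Coulomb phases of periodic lattices.

Here we study arbitrary networks of $SU(N_a)$ lines, or *strings*, which cross at larger gauge groups, or *hubs*. Spacetime is always four-dimensional, and "dimension" refers to the moose diagram. Anomaly cancellation fixes the hub ranks up to one integer $k$, the number of flavors minus the number of colors. The model of Ref. [1] has $k=0$.

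Our main result is that **every network of open strings with $k=1$ confines without breaking any global symmetry**, with the superpotential (2.9). When exactly two strings of equal rank cross at each hub, the theory is also asymptotically free, and all composites localized in the bulk are massive. On a $d$-dimensional lattice of side $L$ there are then $O(L^d)$ gauge groups but only $dL^{d-1}(N+1)^2$ massless chiral superfields.

Section 2 derives these results, working from the ultraviolet to the infrared. Section 3 uses the global symmetries to remove the hierarchy of scales assumed along the way. Section 4 returns to $k=0$ and shows that the constants deforming the line constraints of Ref. [1] must be replaced by products of baryon moduli. Section 5 treats periodic boundaries. We begin by stating the known results that we use.

### 1.1 Review of Confinement in SQCD

Consider $SU(n)$ with $F$ flavors. We write the quarks as an $F\times n$ matrix $Q$ and an $n\times F$ matrix $\bar Q$, and define $M=Q\bar Q$. Throughout, $\Lambda$ denotes the one-instanton factor, that is, the holomorphic scale raised to the power $b=3n-F$.

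Seiberg [2] showed that for $F=n$ the mesons and the baryons $B=\det Q$, $\bar B=\det\bar Q$ obey

$$\det M-B\bar B=\Lambda .\tag{1.1}$$

For $F=n+1$ the signed maximal minors of $Q$ and $\bar Q$ form a row vector $B$ and a column vector $\bar B$. The infrared theory consists of $M$, $B$ and $\bar B$, with

$$W=\frac1\Lambda\left(BM\bar B-\det M\right).\tag{1.2}$$

This theory is *s-confining* [3]: it is described by gauge invariant composites with a polynomial superpotential, and the symmetric point where they all vanish is a vacuum. Following Ref. [4], we use the same term when there is a tree-level superpotential.

As is standard for product groups [4, 5, 7], we apply these results to one gauge group at a time, with the more weakly coupled groups as spectators. We also treat couplings as background chiral superfields. Our results are exact in the sense customary for supersymmetric gauge theories: they follow from these rules and the published results that we quote.

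**Integrating Out:** Suppose that some fields $\phi_i$ appear only in mass terms, and that $f$ is a polynomial. Then

$$W=\sum_i\phi_i\chi_i+f(\chi,z)\quad\longrightarrow\quad W=f(0,z).\tag{1.3}$$

To see this, write $f(\chi,z)=f(0,z)+\sum_i\chi_ih_i$ with $h_i=\int_0^1(\partial_if)(t\chi,z)\,dt$. The shift $\phi_i\to\phi_i-h_i$ is gauge covariant, has unit Jacobian, and decouples the massive pairs.

### 1.2 Results for Linear Mooses

Take a chain of $SU(N)$ bifundamentals $Q_0,\dots,Q_r$, with a gauge group of instanton factor $\Lambda_j$ between $Q_{j-1}$ and $Q_j$. Chang and Georgi [5] found that

$$\det(Q_0\cdots Q_r)=K(\det Q_0,\dots,\det Q_r;\Lambda_1,\dots,\Lambda_r).\tag{1.4}$$

To form $K$, start from $\prod_j\det Q_j$ and sum over all sets of disjoint neighboring pairs, including the empty set. Each chosen pair $\det Q_{j-1}\det Q_j$ is "contracted," meaning replaced by $\Lambda_j$. Our sign for $\Lambda_j$ is that of Eq. (1.1).

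If the chain is closed into a ring, the theory has a $U(1)^{N-1}$ Coulomb phase with curve [6]

$$y^2=P(x)^2-4\prod_j\Lambda_j .\tag{1.5}$$

Here $P$ is monic of degree $N$, the number $(-1)^NP(0)$ is the cyclic version of $K$, and the other coefficients of $P$ are moduli. We need only rings of even length.

The closest earlier examples of s-confinement with arbitrarily many gauge groups are also chains. Lillard [7] obtained one family by ending a linear moose with an antisymmetric tensor. Brünner and Spiridonov [8] obtained another by iterating the star-triangle relation for the $A_{N-1}$ elliptic beta integral. The step in Section 2.3 is a field theory form of that relation, extended by the singlet terms that allow different chains to interact. In three spacetime dimensions there are planar Abelian quivers that confine node by node [9].

## 2 S-Confinement on a Moose Network

### 2.1 The Ultraviolet Theory

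A *network* is a finite, connected collection of hubs and strings. A string $a$ carries an integer $N_a\ge2$ and passes, in a fixed order, through $m_a\geq 1$ distinct hubs. Every hub lies on at least two strings. No planarity or regularity is assumed.

Between consecutive hubs of a string there is a gauged $SU(N_a)$, which we call a *joint*. Until Section 5 all strings are open, with a global $SU(N_a)$ at each end. We write $G^-_{va}$ and $G^+_{va}$ for the $SU(N_a)$ groups just before and just after the hub $v$.

The hub $v$ has gauge group $SU(n_v)$. For all distinct strings $a,b$ through $v$ it comes with the following chiral superfields:

| Field | Size | Fundamental of | Antifundamental of |
|---|---|---|---|
| $Q_{va}$ | $N_a\times n_v$ | $G^-_{va}$ | $SU(n_v)$ |
| $\bar Q_{va}$ | $n_v\times N_a$ | $SU(n_v)$ | $G^+_{va}$ |
| $q_{v,ba}$ | $N_b\times N_a$ | $G^+_{vb}$ | $G^-_{va}$ |

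The superpotential is renormalizable,

$$W=\sum_v\sum_{a\ne b}\lambda_{v,ab}\,\mathrm{Tr}\left(q_{v,ba}\,Q_{va}\bar Q_{vb}\right),\qquad\lambda_{v,ab}\neq0 .\tag{2.1}$$

Except when discussing the running of couplings, we rescale the $q$ so that every $\lambda=1$. In this normalization we call the instanton factors $\Lambda_v$ for a hub and $\eta_e$ for a joint.

The hub $v$ has $F_v=\sum_{a\ni v}N_a$ flavors. A joint $e$ from $v$ to $v'$ on the string $\ell$ has $n_{v'}+F_v-N_\ell$ fundamentals and $n_v+F_{v'}-N_\ell$ antifundamentals. Its cubic anomaly cancels when these numbers agree, and we impose the same condition for $N_\ell=2$. Since the network is connected,

$$n_v=F_v-k\tag{2.2}$$

for a single integer $k$. The one-loop coefficients are then

$$b_v=2n_v-k,\qquad b_e=4N_\ell+k-F_v-F_{v'} .\tag{2.3}$$

The lattice of Ref. [1] has three strings at each hub, all $N_a=N$, and $k=0$. In the rest of this section we take $k=1$. We also choose the couplings so that the hubs become strong first, followed by the joints one at a time. Section 3 removes this restriction.

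### 2.2 Confinement of the Hubs

Each hub has $F_v=n_v+1$, so Eq. (1.2) applies. Its meson matrix consists of blocks $M_{ab}=Q_a\bar Q_b$. Its baryons split into row vectors $B_{va}$ in the antifundamental of $G^-_{va}$ and column vectors $\bar B_{va}$ in the fundamental of $G^+_{va}$. The hub contributes

$$W_v=\sum_{a\ne b}\mathrm{Tr}\,(q_{ba}M_{ab})+\frac1{\Lambda_v}\Big(\sum_{a,b}B_{va}M_{ab}\bar B_{vb}-\det M\Big).\tag{2.4}$$

By Eq. (1.3), the $q$ remove the off-diagonal blocks. Writing $M_{va}$ for the diagonal blocks, we are left with

$$W=\sum_v\Big(\sum_{a\ni v}B_{va}M_{va}\bar B_{va}-\prod_{a\ni v}\det M_{va}\Big).\tag{2.5}$$

From here on we omit nonzero constants in front of the terms of $W$. We check in Section 2.4 that they can be absorbed into the fields.

Unlike the hub baryons of Ref. [1], the $B_{va}$ and $\bar B_{va}$ are charged under the joints. Each joint receives $N_\ell$ flavors from the adjacent mesons and one more from the adjacent baryons. Thus the hubs supply exactly the flavor that the joints need in order to s-confine.

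### 2.3 Confinement of the Joints

Fix a string and write $N$ for its $N_\ell$. For a segment $I$ of consecutive hubs, define a *block* to consist of an $N\times N$ matrix $M_I$, a row $B_I$, a column $\bar B_I$, a singlet $Y_I$, and one singlet $D_v$ for each $v\in I$. Its superpotential is

$$W_I=B_IM_I\bar B_I+Y_I\left(\Pi_I-\det M_I\right),\qquad\Pi_I=\prod_{v\in I}D_v .\tag{2.6}$$

If $I$ is a single hub, $Y_I$ and $D_v$ are a massive pair whose only effect is to set $D_v=\det M_v$. Eq. (2.5) is therefore equivalent to a sum of single-hub blocks, together with the term $-\sum_v\prod_{a\ni v}D_{va}$. This last term is the only coupling between different strings. It contains only gauge singlets, so it is a spectator in what follows.

We now show that when the joint between adjacent blocks $I$ and $J$ confines, they merge into the block $I\cup J$. The quarks of this joint are

$$\mathbf Q=\begin{pmatrix}M_I\\ B_J\end{pmatrix},\qquad\bar{\mathbf Q}=\begin{pmatrix}M_J&\bar B_I\end{pmatrix},$$

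which form $N+1$ flavors. We name the composites as follows:

$$\mathbf M=\begin{pmatrix}M_IM_J&M_I\bar B_I\\ B_JM_J&B_J\bar B_I\end{pmatrix}\equiv\begin{pmatrix}M&\rho\\ \sigma&Y\end{pmatrix},\qquad\mathbf B\equiv\begin{pmatrix}B&z_I\end{pmatrix},\qquad\bar{\mathbf B}\equiv\begin{pmatrix}\bar B\\ z_J\end{pmatrix}.$$

The minors are $z_I=\det M_I$, $z_J=\det M_J$, $B=-B_J\,\mathrm{adj}\,M_I$ and $\bar B=-(\mathrm{adj}\,M_J)\bar B_I$, where adj denotes the adjugate matrix. Rewriting $W_I+W_J$ in these variables and adding Eq. (1.2) gives

$$W=B_I\rho+\sigma\bar B_J+Y_I(\Pi_I-z_I)+Y_J(\Pi_J-z_J)+\mathbf B\mathbf M\bar{\mathbf B}-\det\mathbf M .\tag{2.7}$$

The fields $B_I$, $\bar B_J$, $Y_I$ and $Y_J$ each appear once, and linearly. By Eq. (1.3) they set $\rho=\sigma=0$, $z_I=\Pi_I$ and $z_J=\Pi_J$. Then $\det\mathbf M=Y\det M$, and

$$W=BM\bar B+Y\left(\Pi_I\Pi_J-\det M\right)=W_{I\cup J}.\tag{2.8}$$

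The new block has the same form as the old ones, so the neighboring joints again have $N+1$ flavors. By induction the whole string merges into one block, whatever the order in which its joints confine.

### 2.4 The Infrared Theory

After every joint has confined, no gauge group remains, and

$$\boxed{\;W=\sum_\ell\Big[B_\ell M_\ell\bar B_\ell+Y_\ell\Big(\prod_{v\in\ell}D_{v\ell}-\det M_\ell\Big)\Big]-\sum_v\prod_{\ell\ni v}D_{v\ell}\;}\tag{2.9}$$

The omitted constants can be absorbed in sequence. Rescaling one $D$ at each hub fixes the last term. Rescaling $Y_\ell$, then $M_\ell$, then $B_\ell$ fixes the three terms of each string.

Each hub lies on at least two strings, so Eq. (2.9) has no linear term. The origin is therefore a supersymmetric vacuum, and it preserves every global symmetry. This establishes s-confinement for all $k=1$ networks of open strings. In particular, the triangular lattice of Ref. [1], with the plaquettes of Eq. (2.1), s-confines once $SU(3N)$ is replaced by $SU(3N-1)$.

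The derivation also identifies the composites. Number the hubs of $\ell$ as $1,\dots,m$ with $m\ge2$, and let $M_j,B_j,\bar B_j$ be their fields in Eq. (2.5). Using $\mathrm{adj}(XX')=\mathrm{adj}X'\,\mathrm{adj}X$, we find, up to constants,

$$\begin{aligned}M_\ell&=M_1\cdots M_m,&B_\ell&=B_m\,\mathrm{adj}(M_1\cdots M_{m-1}),\\ D_{j\ell}&=\det M_j,&\bar B_\ell&=\mathrm{adj}(M_2\cdots M_m)\,\bar B_1,\\ &&Y_\ell&=B_m\,\mathrm{adj}(M_2\cdots M_{m-1})\,\bar B_1 .\end{aligned}\tag{2.10}$$

These expressions are also independent of the order of confinement.

### 2.5 Asymptotically Free Lattices With a Massive Bulk

Now let exactly two strings cross at each hub, with all $N_\ell=N$ and all $m_\ell\ge2$. The hubs are $SU(n)$ with $n=2N-1$.

**Asymptotic Freedom:** Eq. (2.3) gives

$$b_v=4N-3,\qquad b_e=1,\tag{2.11}$$

so every gauge group is asymptotically free. Both changes to the model of Ref. [1] are needed here. Two-string hubs with $k=0$ give $b_e=0$, while a three-string hub with $k=1$ gives $b_e\le1-N$ at the adjacent joints.

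It remains to check the Yukawa couplings. Each field enters exactly one of them. Its contribution to the anomalous dimensions of $Q$, $\bar Q$ and $q$ is $|\lambda|^2/16\pi^2$ times $N$, $N$ and $n$, respectively. The joints contribute negatively, so dropping them gives a one-loop bound. With $t$ the logarithm of the energy,

$$8\pi^2\frac{d\ln|\lambda|^2}{dt}\le(4N-1)|\lambda|^2-2\Big(n-\frac1n\Big)g_v^2,\qquad 8\pi^2\frac{d\ln g_v^2}{dt}=-(2n-1)g_v^2 .$$

Subtracting,

$$8\pi^2\frac d{dt}\ln\frac{|\lambda|^2}{g_v^2}\le(4N-1)|\lambda|^2-\Big(1-\frac2n\Big)g_v^2 .\tag{2.12}$$

Since $n\ge3$, the right side is negative when $|\lambda|^2/g_v^2$ is small enough, and it then stays negative toward the ultraviolet. On this open set of weak couplings, every gauge and Yukawa coupling runs to zero at high energy.

**The Massless Spectrum:** The last term of Eq. (2.9) is now $-\sum_vD_{va}D_{vb}$, a mass term for every $D$. The other terms that contain $D$ are at least quadratic in $D$ and also contain $Y$. Near the origin, the $D$ equations therefore have the unique solution $D=0$, which leaves

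$$W_{\rm low}=\sum_\ell\left(B_\ell M_\ell\bar B_\ell-Y_\ell\det M_\ell\right).\tag{2.13}$$

There are no further mass terms. Each string contributes $N^2+2N+1=(N+1)^2$ massless fields, regardless of its length. Razamat and Tong [10] used s-confinement to give masses to chiral matter without breaking symmetries. Here the masses of the $D$ come from the dynamically generated term of Eq. (1.2).

**Lattices in $d$ Dimensions:** Take the points $\{0,\dots,2L-1\}^d$, with $d,L\ge2$. The strings in direction $i$ are the lines on which $x_j$ is odd for all $j<i$ and even for all $j>i$. We orient them along increasing $x_i$.

Two strings meet exactly at the points whose first $p$ coordinates are odd and whose other coordinates are even, for some $1\le p\le d-1$. These points are the hubs. Each lies on one string in direction $p$, one in direction $p+1$, and no others. The hubs within a $2\times\dots\times2$ cell are connected to each other, and the strings connect neighboring cells.

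This network has $(d-1)L^d$ hubs and $dL^{d-1}$ strings, so the number of massless chiral superfields is

$$d\,L^{d-1}(N+1)^2 .\tag{2.14}$$

For $N\ge3$ this growth with $L$ cannot be reduced. Each of the $2dL^{d-1}$ boundary groups has a nonzero cubic anomaly (Appendix A), so each must act nontrivially on the massless composites. That requires at least $2NdL^{d-1}$ fields.

**The Square Lattice:** For $d=2$ the gauge group is $SU(2N-1)^{L^2}\times SU(N)^{2L(L-1)}$. If $L\ge3$, then $D=0$ in *every* vacuum of Eq. (2.9), as we now show.

The $B_\ell$ and $M_\ell$ equations give $Y_\ell\det M_\ell=0$, and the $Y_\ell$ equation then gives $Y_\ell\prod_vD_{v\ell}=0$. Let $D^r_{ij}$ and $D^c_{ij}$ be the row and column singlets at the hub $(i,j)$. Their equations are

$$D^c_{ij}=Y^r_i\prod_{j'\ne j}D^r_{ij'},\qquad D^r_{ij}=Y^c_j\prod_{i'\ne i}D^c_{i'j},$$

and so $D^r_{ij}D^c_{ij}=0$. Suppose, after relabeling, that $D^c_{11}\ne0$. Then $D^r_{12}$ and $D^r_{13}$ are nonzero, and hence so are $D^c_{22}$ and $D^c_{23}$. But $D^c_{22}\neq0$ forces $D^r_{23}\ne0$, which is a contradiction. The moduli space is thus a product of $2L$ identical factors, one for each string.

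## 3 Global Symmetries and Holomorphy

### 3.1 Charges of the Couplings

Give $Q_{va}$ and $\bar Q_{va}$ arbitrary $U(1)$ charges $x_{va}$ and $\bar x_{va}$. Give $q_{v,ba}$ the charge $-x_{va}-\bar x_{vb}$, so that Eq. (2.1) is invariant. Define

$$\mu_{va}=x_{va}+\bar x_{va},\qquad X_v=\sum_aN_ax_{va},\qquad\bar X_v=\sum_aN_a\bar x_{va}.$$

The charge of an instanton factor, written with square brackets, is the total charge of the fundamentals and antifundamentals of its gauge group. For any $k$, and for a joint $e$ from $v$ to $v'$ on $\ell$,

$$[\Lambda_v]=\sum_aN_a\mu_{va},\qquad[\eta_e]=\left(N_\ell\mu_{v\ell}-k\bar x_{v\ell}-X_v\right)+\left(N_\ell\mu_{v'\ell}-kx_{v'\ell}-\bar X_{v'}\right).\tag{3.1}$$

For example, the first bracket equals $n_v\bar x_{v\ell}-\sum_{a\ne\ell}N_a(x_{va}+\bar x_{v\ell})$. We also use the $R$ symmetry under which $Q$ and $\bar Q$ are neutral and $q$ has charge 2. It gives

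$$R(\Lambda_v)=-2k,\qquad R(\eta_e)=2k .\tag{3.2}$$

### 3.2 Removing the Hierarchy of Scales

Set $k=1$, and let $\beta_{va}=X_v-x_{va}$ be the charge of $B_{va}$. Since $\sum_aN_a\beta_{va}=n_vX_v$, we may use $(\mu,\beta)$ in place of $(x,\bar x)$. Then

$$[\eta_e]=(N_\ell-1)\mu_{v\ell}+N_\ell\mu_{v'\ell}-[\Lambda_{v'}]+\beta_{v'\ell}-\beta_{v\ell}.\tag{3.3}$$

We can give the $[\Lambda_v]$ any values by choosing the $\mu$. We can then give the $[\eta_e]$ any values by solving for the $\beta$ successively along each open string.

Complex rescalings of the fields therefore relate any two sets of nonzero couplings $(\lambda,\Lambda,\eta)$. The corresponding theories differ only in their Kähler potentials, which do not affect the holomorphic description of the vacua. So Eq. (2.9), although derived with a hierarchy of scales, holds for all couplings.

The same calculation matches the Abelian symmetries. With $H$ hubs and $S$ strings there are $\sum m_\ell-S$ joints, so the number of anomaly-free non-$R$ symmetries is

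$$2\sum_\ell m_\ell-H-\Big(\sum_\ell m_\ell-S\Big)=\sum_\ell m_\ell+S-H .$$

Eq. (2.9) has $\sum m_\ell+4S$ multiplets and $3S+H$ independent terms, which gives the same number. If a symmetry leaves all the composites neutral, then the $D$ give $\mu=0$, the $B_\ell$ give $\beta=0$ at the last hub of each string, and Eq. (3.3) gives $\beta=0$ everywhere. The two sets of $U(1)$ symmetries therefore coincide.

### 3.3 Rigidity of the Massless Theory

For the networks of Section 2.5, the symmetries alone exclude any essential correction to Eq. (2.13). The singlets of the boundary groups are generated by $B_\ell M_\ell\bar B_\ell$, $\det M_\ell$ and $Y_\ell$. The two $D$ at a hub carry arbitrary opposite $U(1)$ charges. Because the network is connected, the charges of the $Y_\ell$ are then arbitrary except that they sum to zero, and $\det M_\ell$ has the opposite charge to $Y_\ell$.

Consider a neutral monomial that is divisible by no term of Eq. (2.13). It must be a power of $\prod_\ell Y_\ell$ or of $\prod_\ell\det M_\ell$. Under an anomaly-free $R$ symmetry these products have charges $2(S-H)$ and $2H$. Since $2H=\sum m_\ell\ge2S\ge4$, no power of either has charge 2.

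Every allowed superpotential is thus of the form $\sum_\ell(f_\ell B_\ell M_\ell\bar B_\ell-h_\ell Y_\ell\det M_\ell)$, with invariant functions $f_\ell$ and $h_\ell$. By Section 2 these functions are nonzero at the origin, so near it they can be absorbed into $B_\ell$ and $Y_\ell$.

## 4 Networks With Deformed Moduli Spaces

We now take $k=0$. The $R$ symmetry of Eq. (3.2) is then anomaly-free. As in Ref. [1], we study the vacua that preserve it, where $q=0$ and the off-diagonal mesons vanish. The moduli are $M_\ell$ and $D_{va}$, defined as in Eq. (2.10), together with the two singlet baryons $B_v$ and $\bar B_v$ of each hub.

All moduli and instanton factors have $R=0$, so no superpotential is generated. The optional $\mathrm{Tr}\,(qqq)$ plaquettes of Ref. [1] do not change what follows. Their couplings have $R=-4$, and so can appear neither in a superpotential nor in a relation among these moduli.

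### 4.1 A Single String

First switch off the gauge couplings of all joints except those on one string $\ell$. At each hub of $\ell$, split the colors into blocks of sizes $N_a$. For $a\ne\ell$, give $Q_{va}$ and $\bar Q_{va}$ large expectation values $u_{va}$ and $\bar u_{va}$ times the unit matrix in block $a$. This is a flat direction when $|u_{va}|=|\bar u_{va}|$. Define

$$U_v=\prod_{a\ne\ell}u_{va}^{N_a},\qquad\bar U_v=\prod_{a\ne\ell}\bar u_{va}^{N_a},\qquad C_{v\ell}=\prod_{a\ne\ell}D_{va}=U_v\bar U_v .$$

The hub is higgsed to $SU(N_\ell)$. Through Eq. (2.1), block $a$ of $\bar Q_{v\ell}$ pairs with $q_{v,\ell a}$ to form $N_a$ flavors of mass $u_{va}$ for the next joint. Likewise, block $a$ of $Q_{v\ell}$ gives $N_a$ flavors of mass $\bar u_{va}$ for the previous joint.

Only the $N_\ell\times N_\ell$ blocks $Q'_v$ and $\bar Q'_v$ remain light and charged. They form a linear moose of $2m_\ell$ bifundamentals whose product is $M_\ell$. The usual matching conditions give

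$$\Lambda_v'=\frac{\Lambda_v}{U_v\bar U_v},\qquad\eta'_e=\eta_e\,U_v\bar U_{v'},\qquad B_v=U_v\det Q'_v,\qquad\bar B_v=\bar U_v\det\bar Q'_v ,\tag{4.1}$$

where signs are absorbed into $\eta_e$. Nothing is lost by taking $u$ and $\bar u$ large. The rescalings $x_{va},\bar x_{va}$ with $a\ne\ell$ change them arbitrarily while fixing every primed quantity, so the holomorphic relations among the primed quantities cannot depend on them.

Now apply Eq. (1.4), and sort its terms according to which joints are contracted. Contracting $e$ replaces $\det\bar Q'_v\det Q'_{v'}$ by $\eta_eU_v\bar U_{v'}$. We assign the factor $U_v$ to $v$ and the factor $\bar U_{v'}$ to $v'$. A hub then contributes as follows:

| Adjacent joints contracted | Contribution of the hub |
|---|---|
| neither | $\det Q'_v\det\bar Q'_v+\Lambda'_v=D_{v\ell}$ |
| outgoing only | $U_v\det Q'_v=B_v$ |
| incoming only | $\bar U_v\det\bar Q'_v=\bar B_v$ |
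| both | $U_v\bar U_v=C_{v\ell}$ |

The sum over contractions is therefore a matrix product. Define

$$\mathcal L_v=\begin{pmatrix}D_{v\ell}&B_v\\ \bar B_v&C_{v\ell}\end{pmatrix},\qquad E_e=\begin{pmatrix}1&0\\0&\eta_e\end{pmatrix}.$$

The hub constraint (1.1) and the string constraint become

$$\boxed{\;\det\mathcal L_v=\Lambda_v,\qquad\det M_\ell=\left(\mathcal L_1E_1\mathcal L_2\cdots E_{m-1}\mathcal L_m\right)_{11}\;}\tag{4.2}$$

For three hubs, for example,

$$\det M_\ell=D_1D_2D_3+\eta_1B_1\bar B_2D_3+\eta_2D_1B_2\bar B_3+\eta_1\eta_2B_1C_2\bar B_3 .$$

### 4.2 Instantons on the Other Strings

With all joints gauged, a correction to Eq. (4.2) would be a sum of monomials

$$\prod_e\eta_e^{r_e}\prod_v\Big(\Lambda_v^{\alpha_v}B_v^{p_v}\bar B_v^{\bar p_v}\prod_aD_{va}^{s_{va}}\Big)$$

with nonnegative integer exponents. We need not list $\det M_a$, since it has the same charges as $\prod_vD_{va}$.

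At a given hub, let $i_a$ and $o_a$ be the exponents $r_e$ of the incoming and outgoing joints on the string $a$, taken to be zero at a boundary. By Eq. (3.1), matching the coefficients of $N_ax_{va}$ and $N_a\bar x_{va}$ requires

$$\alpha+p+s_a+i_a-\sum_{b\ne a}o_b=c_a,\qquad\alpha+\bar p+s_a+o_a-\sum_{b\ne a}i_b=c_a .\tag{4.3}$$

For the constraint of the string $\ell$, we have $c_a=\delta_{a\ell}$. For the constraint of a hub, all $c_a=1$ at that hub and $c_a=0$ elsewhere.

At a hub where all $c_a$ vanish, Eq. (4.3) shows that an incoming joint appears in the monomial if and only if an outgoing one does. We can therefore follow any joint in the monomial forward and backward, until we close a loop or reach hubs with $c\ne0$.

Call a network *monotone* if it has no oriented loop of joints, and if every oriented path with both ends on one string lies within that string. In such a network no $\eta$ can enter a hub constraint, and only the joints of $\ell$ can enter the constraint of $\ell$. Hence **Eq. (4.2) is exact on every monotone network**. The $d$-dimensional lattices of Section 2.5, now with $SU(2N)$ hubs, are monotone because no coordinate decreases along an oriented path.

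### 4.3 The Triangular Lattice

The lattice of Ref. [1] has oriented loops. There Eq. (4.2) holds at zeroth order in the $\eta$ of the other strings, and we have not determined the remaining terms. We can, however, show that they are subleading in the regime of Ref. [1], where the joints confine far below the hubs.

In that regime $\eta\sim\epsilon^2$ and $D\sim\epsilon$, with $\epsilon\to0$ at fixed $\Lambda$, $B$ and $\bar B$. A monomial is of order $\epsilon^w$, where $w=\sum_{v,a}(s_a+i_a+o_a)$. For a string constraint, the first equation in (4.3) reads

$$s_a+i_a+o_a=\delta_{a\ell}+\tau_v,\qquad \tau_v=\sum_bo_b-\alpha-p .$$

Choosing $a\ne\ell$ shows that $\tau_v\ge0$. So $w\ge m_\ell$, with equality only if no $\eta$ or $D$ of another string appears. The leading terms are therefore those of Eq. (4.2) that do not contain $C$:

$$\det M_\ell\simeq K\left(D_1,\dots,D_m;\ \eta_1B_1\bar B_2,\ \dots,\ \eta_{m-1}B_{m-1}\bar B_m\right).\tag{4.4}$$

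Section 2.4 of Ref. [1] has constants in place of the products $\eta_jB_j\bar B_{j+1}$. The two forms agree if the hub baryons are held fixed, but these baryons are moduli.

A lattice of two cells shows directly that the baryon factors are required. At the first hub take $x_{1\ell}=1$ and $\bar x_{1a}=-1$ for one string $a\ne\ell$, with all other $x$ and $\bar x$ zero. By Eq. (3.1) this symmetry is anomaly-free. The operators $\det M_\ell$, $D_1D_2$ and $B_1\bar B_2$ all have charge $N$, so a constant term in the constraint would violate it.

## 5 Periodic Boundary Conditions

A closed string passes through $m\ge2$ distinct hubs and has $m$ joints. It leaves $U(1)^{N-1}$ unbroken, where $N=N_\ell$. The photon couplings are the periods of a curve of genus $N-1$.

### 5.1 Closed Strings With $k=0$

The argument of Section 4.1 now produces a ring of $2m$ gauge groups, so Eq. (1.5) applies. The cyclic sum over contractions is the trace of

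$$T_\ell=\mathcal L_1E_1\cdots\mathcal L_mE_m .$$

By Eq. (4.1), the factors of $U$ and $\bar U$ cancel in the product of the scales: $\prod\Lambda'_v\prod\eta'_e=\prod\Lambda_v\prod\eta_e=\det T_\ell$. The curve is therefore

$$y^2=P_\ell(x)^2-4\det T_\ell,\qquad(-1)^NP_\ell(0)=\mathrm{Tr}\,T_\ell .\tag{5.1}$$

This holds to all orders in the instantons of the hubs and of the joints on $\ell$, and at zeroth order in those of the other joints. It applies to each closed string of a cylindrical or toroidal lattice. Even at this order the curves of crossing strings are coupled, through the $B_v$, $\bar B_v$ and $C_{v\ell}$ in $\mathrm{Tr}\,T_\ell$.

### 5.2 Closed Strings With $k=1$

Let all strings be closed. Applying Eq. (2.8) at all but one joint of each string gives Eq. (2.9) again, now with one gauged $SU(N)$ per string. Under this group $M_\ell$ is an adjoint plus a singlet, and $(B_\ell,\bar B_\ell)$ is one flavor.

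Consider the branch $Y_\ell=B_\ell=\bar B_\ell=0$. Each gauge group has the superpotential of $\mathcal N=2$ SQCD with one flavor of mass $\mathrm{Tr}\,M_\ell/N$. The curve of that theory [11] is $y^2=P(x)^2-4\Lambda x$, where $P(x)=\langle\det(x-M_\ell)\rangle$ and the mass has been absorbed by a shift of $x$. Imposing the $Y_\ell$ equation gives

$$y^2=P_\ell(x)^2-4\hat\Lambda_\ell\,x,\qquad(-1)^NP_\ell(0)=\prod_{v\in\ell}D_{v\ell},\qquad\hat\Lambda_\ell\propto\prod_{v\in\ell}\Lambda_v\prod_{e\in\ell}\eta_e .\tag{5.2}$$

The $D$ equations require at least two of the $D_{va}$ to vanish at each hub.

The form of $\hat\Lambda_\ell$, and the absence of corrections from other strings, follow from Section 3. By Eqs. (3.2) and (3.3), $\hat\Lambda_\ell$ has $R=0$ and the charges of $M_\ell^{2N-1}$. The moduli carry no $\beta$ charge, so the $\eta_e$ of each string can appear only through their product. Any possible term in the curve or the constraint is then a monomial in the moduli times

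$$\prod_a\hat\Lambda_a^{r_a}\prod_v\Lambda_v^{-\gamma_v},\qquad r_a\ge0 ,$$

and the $R$ symmetry requires $\sum_v\gamma_v=0$.

Such a term must have the charges of a power of $M_\ell$. At each hub, its dependence on $\mu_{va}$ must therefore cancel for every $a\ne\ell$. The moduli and the $\hat\Lambda_a$ contribute nonnegatively to this charge, so $\gamma_v\ge0$. It follows that every $\gamma_v$ vanishes and that no other string contributes. Finally, the charge of $\hat\Lambda_\ell$ is too large for it to appear in the constraint on $\det M_\ell$, since $2N-1>N$. Eq. (5.2) is thus exact on this branch.

With two strings at each hub, all $D$ vanish on this branch and $P_\ell(0)=0$. Each string then contributes $N-1$ photons and $N-1$ moduli, again regardless of its length.

## 6 Conclusion

Removing one color from each hub changes a moose lattice from a theory with a deformed moduli space into an s-confining one. The hub baryons give every joint one extra flavor, and the resulting blocks keep their form each time a joint confines. This leads to the superpotential (2.9) for networks of any shape, dimension and string ranks. With two strings of equal rank per hub, the theory needs no ultraviolet completion, and its massless spectrum scales with the boundary of the lattice.

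For the original ranks, the constraints and curves are built from one $2\times2$ matrix per hub. The constraints are exact on monotone networks. On other networks, including the triangular lattice, the terms involving instantons on several strings remain to be found. We have also not determined the Kähler potential, or classified the branches of periodic networks other than those in Section 5.

## A Anomaly Matching

We check the $k=1$ spectrum against the 't Hooft conditions, using charges with $[\Lambda_v]=[\eta_e]=0$.

Consider the global $SU(N)$ at the start of a string, in any network. Its cubic anomaly in the ultraviolet is $n_v-(F_v-N)=N-1$. In the infrared, $M_\ell$ contributes $N$ and $B_\ell$ contributes $-1$, which agrees.

Its mixed anomaly with a $U(1)$ is $N\mu_1+\beta_1$ in the ultraviolet. By Eq. (2.10), the infrared value is

$$N\sum_{j=1}^m\mu_j+\beta_m+(N-1)\sum_{j<m}\mu_j .$$

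The difference is the sum of Eq. (3.3) over the joints of the string, which vanishes.

For the $R$ anomalies, take four hubs at the corners of a square, with the four strings oriented cyclically. At each hub one string $a$ begins and one string $b$ ends. An anomaly-free assignment is

$$R(Q_a)=R(\bar Q_b)=\tfrac1N-1,\qquad R(\bar Q_a)=R(Q_b)=1,\qquad R(q_{ba})=4-\tfrac2N,\qquad R(q_{ab})=0 .$$

Eq. (2.10) then gives $R(M_\ell)=2/N$, $R(B_\ell)=R(\bar B_\ell)=1-1/N$, $R(Y_\ell)=0$ and $R(D)=1$. For $j=1,3$,

$$\tfrac14\mathrm{Tr}_{\rm UV}R^j=\left[(2N-1)^2-1\right]+\left[N^2-1\right]+2N(2N-1)\left(\tfrac1N-2\right)^j+N^2\left(3-\tfrac2N\right)^j-N^2,$$

$$\tfrac14\mathrm{Tr}_{\rm IR}R^j=N^2\left(\tfrac2N-1\right)^j+2N\left(-\tfrac1N\right)^j-1 .$$

Both expressions equal $-N^2+2N-3$ for $j=1$, and both equal $-N^2+6N-13+8/N-2/N^2$ for $j=3$.
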